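# Transport in Disordered Graphene beyond the Leading Logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conductivity of graphene with weak short-range disorder is known in the leading logarithmic approximation. We obtain the next order for generic time-reversal invariant disorder. We derive two-loop renormalization group (RG) equations for all five disorder constants and for the energy. We then evaluate in closed form all terms of order $e^2/h$ in the conductivity, including the crossed diagrams that are not part of weak localization. The result also fixes the prefactor of the localization length up to a universal number.

*Introduction*— Short-range disorder is a marginal perturbation of the Dirac spectrum of graphene. Aleiner and Efetov [1] showed that it is described by five constants and summed the leading logarithms by a one-loop RG. When potential disorder dominates, they found $\sigma=(4e^2/\pi^2\hbar)\ln(\varepsilon/\varepsilon_0)$, to which the weak localization (WL) correction [2] is added.

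The one-loop equations were later extended to nine constants [3] and to interacting electrons [4]. Higher orders are known in special cases, such as potential disorder [5], chiral disorder [6] and single-cone models [7]. The general form of the two-loop equations for two-dimensional four-fermion theories is also known [8]. WL was calculated beyond the diffusion approximation for ordinary electrons [9] and for graphene [10], keeping only the terms that depend on dephasing or magnetic field.

However, these results do not determine $\sigma$ to order $e^2/h$. One also needs the two-loop flow for generic disorder and the finite parts of the two-impurity interference diagrams. Such diagrams are known to matter for the anomalous Hall effect [11]. Terms of order $e^2/h$ are needed, in particular, for the localization length, which depends exponentially on $\sigma$.

In this paper we supply both ingredients. The RG equations are Eqs. (9) and (10), and the conductivity is Eq. (22). Together they sum all next-to-leading logarithms at arbitrary ratios of the five constants. For potential disorder they give

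$$\sigma=\frac{4e^2}{h}\left[k\ell+\frac1\pi\ln\frac{2L_\phi}{\ell}\right],\tag{1}$$

where $k+i/2\ell$ is the pole of the averaged Green function in the momentum plane and $L_\phi$ is the dephasing length. The remainder vanishes at $k\ell\to\infty$. We treat noninteracting electrons at $\varepsilon\gg\varepsilon_0$ by diagrammatic perturbation theory.

*Disordered Hamiltonian*— We set $\hbar=v=1$ and write $H=\boldsymbol\sigma\cdot\mathbf p+V$. The Pauli matrices $\sigma_i$ act on the sublattice and $\tau_l$ on the valley, in the basis of Ref. [1]. The disorder is Gaussian:

$$\langle V_{\mathbf r}\otimes V_{\mathbf r'}\rangle=2\pi\delta(\mathbf r-\mathbf r')\Big[a\,1\otimes1+\sum_{l=1}^3m_l\,\tau_l\sigma_z\otimes\tau_l\sigma_z+\sum_{l=1}^3\sum_{\mu=x,y}w_l\,\tau_l\sigma_\mu\otimes\tau_l\sigma_\mu\Big].\tag{2}$$

Lattice symmetry requires $m_1=m_2$ and $w_1=w_2$, but we will not need this. The constants of Ref. [1] are $(\gamma_0,\gamma_z,\beta_z,\gamma_\perp,\beta_\perp)=2\pi(a,m_3,m_1,w_3,w_1)$. With $M=\sum m_l$ and $W=\sum w_l$, define

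$$\begin{gathered}x_0=a-M,\qquad x_l=a+M-2m_l,\qquad y_l=x_l+8w_l,\\ \alpha=a+M+2W,\qquad \alpha_{tr}=\alpha-x_0/2 .\end{gathered}\tag{3}$$

The Born probability of scattering by an angle $\theta$ is proportional to $K(\theta)=(\alpha+x_0\cos\theta)/2$. Denoting angular averages by brackets, we have $1/\tau=2\pi k\langle K\rangle=\pi\alpha k$ and $\alpha_{tr}=2\langle K(1-\cos\theta)\rangle$. The Drude conductivity, including spin, is $e^2/(\pi^2\alpha_{tr})$.

Beyond one loop, the constants must be tied to a regularization. We forbid two interaction vertices to come closer than $r_0$. In one-loop integrals this is equivalent to a rotationally symmetric momentum cutoff $\Lambda=2e^{-\gamma_E}/r_0$, where $\gamma_E$ is Euler's constant. Other microscopic models differ by second-order shifts of the initial values of the constants.

*Origin of the terms of order $e^2/h$*— We first select the diagrams. Include the rainbow self-energy in the propagators, so that $k\ell\simeq1/\pi\alpha$. A conductivity diagram with $N$ impurity lines has $N+1$ loop momenta and $2N+2$ propagators.

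Consider a region where $s$ loop momenta are $\lesssim1/\ell$ and the propagators carry $D$ different momenta, counted up to a sign. Each propagator gives a factor $\ell$, each of the $D$ momenta confined to the Fermi circle gives $1/\ell$, and each small momentum gives $1/\ell^2$. Relative to the ladder ($s=0$, $D=N+1$), the region has weight $\alpha^{2s+D-N-1}$. Since $D\ge N+1-s$, only two cases are of first order.

(i) $s=0$, $D=N+2$. An irreducible block of $N'$ lines raises $D-N$ by $N'-1$. The diagram is therefore a ladder containing one block of two crossed lines. The block $X$ is the interference of the scattering sequences $1\to2$ and $2\to1$. The block $\Psi$ is the interference of $1\to2\to1$ with single scattering at $2$. The crossed self-energy supplies the corresponding outscattering term.

(ii) $s=1$, $D=N$. Each momentum must be shared by a retarded and an advanced propagator, because otherwise its radial integral is not enhanced. The two lines thus visit the same $N$ directions.

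If they do so in the same order, there is one additional impurity line that scatters forward. Forward scattering acts on the distribution function by a commutator in valley space. The distribution created by the electric field is a valley scalar, so the different placements of this line cancel. If instead a part of the path is traversed in opposite directions, we obtain the Cooperon, closed in the backscattering or the nonbackscattering way [9].

The counting changes when all momenta are collinear within the angle $(k\ell)^{-1/2}$. There each line costs $\alpha^{1/2}$, so three crossed lines are negligible. For two lines this region produces logarithms, which are treated below.

We will need the weight of a path $\mathbf n\to\dots\to-\mathbf n$ interfering with its reverse. Each scatterer contributes $\langle\mathbf n'|\sigma|\mathbf n\rangle\langle-\mathbf n'|\sigma|-\mathbf n\rangle$. This equals $\cos^2(\theta/2)$ for the unit matrix, $-\sin^2(\theta/2)$ for $\sigma_z$, and $-1$ for the sum over $\sigma_{x,y}$. The valley factor $\tau_l\otimes\tau_l$ is $-1$ in the singlet $j=0$ and in the triplet $j=l$, and $+1$ in the other two triplets. The weight is therefore $-\frac12\sum_jd_j\prod K_j$, with the product over scatterers and

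$$K_j=\frac\alpha2(A_j+B_j\cos\theta),\quad B_j=\frac{x_j}{\alpha},\quad A_0=1,\quad A_1=1-\frac{2(m_2+m_3+2w_2+2w_3)}{\alpha}.\tag{4}$$

The coefficients $A_{2,3}$ follow by cyclic permutation. The signs $d_0=-1$, $d_{1,2,3}=1$ come from the valley trace, and the overall minus from the $2\pi$ rotation of the spinor.

*Field theory and RG*— The replicated action can be written in terms of right- and left-moving Majorana fields $R$ and $\bar R$ with $\mathcal N\to0$ components each. We include the time-reversal matrix in the transposition $t$, so that $\tau_l^t=-\tau_l$ and $\operatorname{tr}1=0$. The three types of disorder couple to $R^t\bar R$, to $R^t\tau_l\bar R$, and to the pair $R^t\tau_lR$, $\bar R^t\tau_l\bar R$.

Let $T_A$ be the generators of $so(\mathcal N)$, normalized by

$$\sum_AT_AXT_A=\operatorname{tr}X-X^t,\qquad\sum_AT_A\operatorname{tr}(T_AX)=X-X^t.\tag{5}$$

Averaging gives a current-current interaction $\sum_A(R^tT_AR)(\bar R^t\lambda(T_A)\bar R)$, where $\lambda$ is the linear map

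$$\lambda=a\mathcal S_0-\sum_lm_l\mathcal S_l-\sum_lw_l\mathcal V_l,\qquad\mathcal S_\mu X=\tau_\mu X\tau_\mu,\quad\mathcal V_lX=\tau_l\operatorname{tr}(\tau_lX),\tag{6}$$

with $\tau_0=1$. The signs and factors in Eq. (6) are fixed by requiring that the first-order anomalous dimension of the energy, given below, equal $\alpha$. For maps $\lambda,\lambda'$ define

$$(\lambda*\lambda')X=\sum_A\big[\lambda([T_A,X]),\lambda'(T_A)\big],\quad\mathcal D_\lambda X=\sum_AT_AX\lambda(T_A),\quad\mathcal CX=\sum_A\big[T_A,[\lambda^2(T_A),X]\big].$$

With a dot denoting the derivative with respect to $\ln(\Lambda/k)$, the flow and the anomalous dimension $\gamma$ of the energy are

$$\dot\lambda=\tfrac12\lambda*\lambda-\tfrac14(\mathcal C\lambda+\lambda\mathcal C),\qquad\gamma=-\mathcal D_\lambda1-\tfrac12\mathcal D_{\lambda^2}1.\tag{7}$$

The first formula is the known general result [8]. We rederive it to fix the normalization in our scheme.

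Three currents fuse into one either through two commutators or through one central term. Combining the two chiralities and using the Jacobi identity leaves three cubic structures: $\lambda*(\lambda*\lambda)$, $\lambda^3$ and $\mathcal C\lambda+\lambda\mathcal C$. To find their coefficients, restrict $\lambda$ to one $U(1)$ generator with strength $\lambda_0$. This is the Thirring model, where $\lambda_0$ is exactly marginal, so $\lambda^3$ is absent.

In that model an operator with chiral charges $q,q'$ has the exact RG eigenvalue

$$qq'\sinh b-\tfrac12(q^2+q'^2)(\cosh b-1),\qquad b=\lambda_0+O(\lambda_0^3).$$

Linearizing about this line, $\lambda*(\lambda*\lambda)$ would produce a term $q^2q'^2$, so it is absent too. The term $-\frac14\lambda_0^2(q^2+q'^2)$ fixes the remaining coefficient. Finally, multiplying the energy operator $R^t\bar R$ by a free spectator fermion of each chirality makes it a current-current operator. Linearizing $\dot\lambda$ in that operator gives the formula for $\gamma$.

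It remains to evaluate Eq. (7). Let $\eta_{\mu l}=+1$ if $\tau_\mu$ and $\tau_l$ commute and $-1$ otherwise. Equation (5) gives, up to cyclic permutations,

$$\begin{gathered}\mathcal S_\mu*\mathcal S_\mu=4\mathcal S_\mu,\quad\mathcal S_0*\mathcal S_l=2(\mathcal V_l-\mathcal S_0-\mathcal S_l),\quad\mathcal S_1*\mathcal S_2=-2(\mathcal S_1+\mathcal S_2+\mathcal V_3),\\ \mathcal S_\mu*\mathcal V_l=4\eta_{\mu l}\mathcal S_\mu(\mathcal S_l-1),\quad\mathcal V_1*\mathcal V_2=-8\mathcal V_3,\quad\mathcal V_l*\mathcal V_l=0.\end{gathered}\tag{8}$$

For the maps $\mathcal S_0,\mathcal S_l,\mathcal V_l$, the values of $\mathcal D1$ are $-1,1,2$. On antisymmetric matrices the corresponding $\mathcal D$ equal $\mathcal S_0$, $\mathcal V_l-\mathcal S_l$ and $2\mathcal S_l$. Also $\mathcal S_\mu\mathcal V_l=\eta_{\mu l}\mathcal V_l$ and $\mathcal V_l\mathcal V_{l'}=0$.

The $\mathcal S$ part of $\lambda$ has eigenvalue $x_\mu$ on matrices with valley structure $\tau_\mu$. Hence $\lambda^2$ has eigenvalues $x_\mu^2$ and contains $\mathcal V_l$ with coefficient $-2x_lw_l$. It follows that $\mathcal C=2\mathcal D_{\lambda^2}1-2\mathcal D_{\lambda^2}$ has eigenvalue $-2(\sum x_l^2-x_0^2)$ for $\mu=0$ and $-2(x_2y_2+x_3y_3)$ for $\mu=1$. It contains $\mathcal V_1$ with coefficient $-(x_0^2+x_1^2-x_2^2-x_3^2)/2$. Substitution yields

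$$\begin{aligned}\dot x_0&=(1+x_0)(x_1^2+x_2^2+x_3^2-x_0^2),\\ \dot x_1&=x_2y_3+x_3y_2+x_1(x_2y_2+x_3y_3),\\ \dot y_1&=y_2y_3+5x_2x_3-4x_0x_1+y_1(x_2y_2+x_3y_3)-2x_1(x_0^2+x_1^2-x_2^2-x_3^2),\end{aligned}\tag{9}$$

with cyclic permutations of $1,2,3$, and

$$\gamma=\alpha+\gamma_2,\qquad\gamma_2=\tfrac14\Big(\sum_lx_ly_l-x_0^2\Big).\tag{10}$$

The quadratic terms of Eq. (9) are the equations of Refs. [1,3] in new variables. For potential disorder we recover $\dot a=2a^2+2a^3$ and $\gamma=a+a^2/2$ [5]. For chiral disorder ($a=m_3=w_{1,2}=0$, $m_1=m_2$) the constant $m_1$ does not flow, as the exact solution [6] requires.

The pole $z=ke^{i\varphi}$ of the averaged Green function depends on the cutoff only through $\ln(\Lambda/{-iz})$. Thus $\ln(z/\varepsilon)$ is the integral of $\gamma$ up to this complex value of the RG variable, plus a real constant of order $\alpha^2$. Its real and imaginary parts give $\varphi=(\pi/2-\varphi)\gamma$ and

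$$\frac{d\ln\varepsilon}{d\ln k}=1+\gamma,\qquad\pi k\ell=1+\frac1\gamma+O(\alpha),\tag{11}$$

with the constants taken at the scale $k$.

*Noncrossing diagrams*— Let $L=\ln(\Lambda/k)$. The rainbow equation $\varepsilon=z[1-\alpha L-i\alpha(\pi/2-\varphi)]$ gives $\tan\varphi=\alpha(\pi/2-\varphi)/(1-\alpha L)$. In the current channel an impurity line equals $2\pi x_0$. The retarded-advanced and retarded-retarded bubbles are

$$\Pi^{RA}=\frac{\pi-2\varphi}{4\pi\sin2\varphi}\simeq\frac{1-\alpha L}{4\pi\alpha},\qquad\Pi^{RR}=-\frac1{4\pi}.$$

The one-loop self-energy does not depend on momentum. The Ward identity then requires the full retarded-retarded current vertex to be $\boldsymbol\sigma$. In our regularization the bare current must therefore carry the factor $Z=1-2\pi x_0\Pi^{RR}=1+x_0/2$. The Kubo formula gives

$$\sigma_{nc}=\frac{4e^2}{\pi}\left[\frac{Z^2\Pi^{RA}}{1-2\pi x_0\Pi^{RA}}-Z\Pi^{RR}\right]=\frac{e^2}{\pi^2}\left[\frac{1+x_0}{\alpha_{tr}+\alpha^2L}+1\right]+O(\alpha).\tag{12}$$

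*Two crossed lines*— These blocks change $K$ by $\delta K$, and hence $\alpha_{tr}$ by $2\langle\delta K(1-\cos\theta)\rangle$. Let $P,P'$ be the projectors $(1+\boldsymbol\sigma\cdot\mathbf n)/2$ for the initial and final momenta $\mathbf p,\mathbf p'$. Let $\bar P,\bar P'$ be those for the opposite directions. Label the terms of Eq. (2) by $A$, with strengths $\alpha_A$ and sublattice matrices $\sigma_A$. The valley trace gives the commutation sign $\eta_{AB}$, and

$$\begin{aligned}\delta K_\Psi&=\sum\alpha_A\alpha_B\eta_{AB}\operatorname{tr}\big[P\sigma_BP'\sigma_AI_\Psi^{(1)}\sigma_BI_\Psi^{(2)}\sigma_A\big],\\ \delta K_X&=\tfrac12\sum\alpha_A\alpha_B\eta_{AB}\operatorname{tr}\big[P\sigma_BI_X^{(1)}\sigma_AP'\sigma_BI_X^{(2)}\sigma_A\big].\end{aligned}\tag{13}$$

The superscripts label the two factors of

$$I_\Psi=4\pi\!\int\!\frac{d^2l}{(2\pi)^2}G^R_{\mathbf l+\mathbf p'-\mathbf p}\otimes G^R_{\mathbf l},\qquad I_X=4\pi\!\int\!\frac{d^2l}{(2\pi)^2}G^A_{\mathbf p+\mathbf p'-\mathbf l}\otimes G^R_{\mathbf l}.$$

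Only the real parts of the scalar integrals contribute. Choose the $x$ axis along $\mathbf p+\mathbf p'$, and put $c=\cos(\theta/2)$, $s=\sin(\theta/2)$ and $f=\theta/\sin\theta$ for $0\le\theta<\pi$. The Feynman parameter integrals are

$$\int_0^1\frac{d\zeta}{1-4\zeta(1-\zeta)s^2}=f,\qquad\int_0^1d\zeta\,\ln[1-4\zeta(1-\zeta)s^2]=2c^2f-2.$$

In $I_X$ they enter with $\theta\to\pi-\theta$. There the region with both propagators on shell adds $2\pi(P\otimes P'+P'\otimes P)/\sin\theta$. With $\Xi=(\sigma_x\otimes\sigma_x-\sigma_y\otimes\sigma_y)/2$, we find

$$\begin{aligned}I_\Psi&=L\,\sigma_\mu\otimes\sigma_\mu+\Xi-2f(P'\otimes P+\bar P\otimes\bar P'),\\ I_X&=-L\,\sigma_\mu\otimes\sigma_\mu+\Xi+2f(P\otimes P'+P'\otimes P).\end{aligned}\tag{14}$$

The valley sums of $\alpha_A\alpha_B\eta_{AB}$ for given sublattice types are

$$\begin{gathered}h_{00}=a^2,\quad h_{0z}=aM,\quad h_{0\perp}=aW,\quad h_{zz}=2\sum m_l^2-M^2,\\ h_{z\perp}=2\sum m_lw_l-MW,\quad h_{\perp\perp}=2\sum w_l^2-W^2.\end{gathered}$$

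Put $Y=h_{00}+2h_{0z}+h_{zz}=\frac12(\sum x_l^2-x_0^2)$ and $U=h_{0\perp}-h_{z\perp}=\sum x_lw_l$, so that $\gamma_2=Y/2+2U$. The traces are

$$\begin{aligned}\delta K_\Psi&=2L\big[c^2(h_{00}+h_{0z}+2h_{0\perp})-s^2(h_{0z}+h_{zz}-2h_{z\perp})\big]+U-2f(F_1+F),\\ \delta K_X&=-\tfrac12L\big[h_{00}-2h_{0z}+h_{zz}+4h_{\perp\perp}+4U\cos\theta\big]+\tfrac14Y+2fF_1.\end{aligned}\tag{15}$$

Here $F_1=\sum\alpha_A\alpha_B\eta_{AB}\operatorname{tr}[P\sigma_BP'\sigma_AP'\sigma_BP\sigma_A]$ describes forward scattering at one impurity and cancels in the sum. The function $F$ comes from $\bar P\otimes\bar P'$:

$$F(\theta)=-\tfrac12\sum_jd_jK_j(\theta)K_j(\pi-\theta)=F_\pi-\tfrac14Y\sin^2\theta,\qquad F_\pi=-\frac{\alpha^2}8\sum_jd_j(A_j^2-B_j^2).\tag{16}$$

The logarithmic terms of Eq. (15) add up to $\frac12L(\dot\alpha-\alpha^2+\dot x_0\cos\theta)$, with the one-loop derivatives from Eq. (9). Together with the term $\alpha^2L$ in Eq. (12), they replace the bare constants by the running ones. We can therefore set $L=0$, which leaves $\delta K=Y/4+U-2fF$.

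This expression is singular at $\theta=\pi$, where the mean free path must be kept. In coordinate space both diagrams are integrals over the distance $r$ between the two scatterers, damped by the same factor $e^{-2r/\ell}$. Since $F_1(\pi)=F_\pi$, their nonoscillating tails are $F_\pi$ times those for a scalar particle. The angular average of the scalar diagrams is proportional to

$$\int_0^\infty\! x\,dx\,J_0^2\left(|H_0|^2-2\operatorname{Re}H_0^2\right)=-\operatorname{Re}\int_0^\infty\! x\,dx\,J_0H_0^3=0,\tag{17}$$

where $J_0$ and $H_0$ are the Bessel and outgoing Hankel functions. The last equality holds because rotation to imaginary $x$ makes the integral purely imaginary. Thus the collinear logarithms cancel, and we may subtract the scalar diagrams at no cost.

One finite term survives this subtraction. At $\mathbf Q=\mathbf p+\mathbf p'\to0$ the intermediate momentum in $X$ runs over the whole Fermi circle. If $\chi$ is its angle to $\mathbf p$, the subtracted diagram is

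$$2\pi k\left\langle\frac{F(\chi)-F_\pi}{0^++iQ\sin\chi}\right\rangle_\chi,\qquad Q=k(\pi-\theta).$$

This is a $\delta$ function at $\theta=\pi$. Its contribution to $\langle\delta K\rangle$ is $\pi\langle(F-F_\pi)/|\sin\chi|\rangle=-Y/2$. Using $\langle\theta\sin\theta\rangle=1$, $\langle\theta\sin\theta\cos\theta\rangle=-1/4$ and $\langle f(1+\cos\theta)\rangle=2\ln2$, we obtain

$$2\langle\delta K\rangle=\frac Y2+2U=\gamma_2,\qquad2\langle\delta K\cos\theta\rangle=\frac34Y-8F_\pi\ln2.\tag{18}$$

The first equality is an independent check. The diagrams give $\varphi=(\pi/2-\varphi)(\alpha+2\langle\delta K\rangle)$, which reproduces the two-loop anomalous dimension (10) for all values of the constants.

*Cooperons*— For $N\ge3$ scatterers the typical distances are of order $\ell$, and the semiclassical method of Refs. [9,10] applies. Introduce operators on the Fermi circle: $\mathcal P=(1+i\mathbf q\cdot\mathbf n)^{-1}$ with $\mathbf q=\mathbf Q\ell$, and the convolutions with $\kappa_j(\theta)=2K_j/\alpha$ and $\bar\kappa_j(\theta)=\kappa_j(\pi-\theta)$.

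The broadening of the two outer momenta turns the average over the final direction into $(\alpha/2\pi)\int d^2q\operatorname{Re}\mathcal P$. The backscattering diagram thus contributes

$$\langle\delta K\rangle=-\frac{\alpha^2}{8\pi}\sum_jd_j\int d^2q\operatorname{Tr}\big[\bar\kappa_j\mathcal P(\kappa_j\mathcal P)^{N-1}\big]$$

at $\cos\theta=-1$. In the nonbackscattering diagrams each outer radial integral gives $\mp i\tau\mathcal P$. They yield the same trace with the opposite sign, and $\theta$ is now the argument of $\bar\kappa_j$. With the transport weight included, $\bar\kappa_j$ is replaced by $t_j=(1+\cos\theta)\bar\kappa_j$. The contribution to $\sigma$ is then $(e^2/\pi^2)(\alpha^2/2\alpha_{tr}^2)\sum_jd_j$ times the $N\ge3$ part of

$$\mathcal I_j=\sum_{N\ge2}\int_0^\infty q\,dq\operatorname{Tr}\big[t_j\mathcal P(\kappa_j\mathcal P)^{N-1}\big]=\int_0^\infty q\,dq\operatorname{Tr}\big[t_j(\mathcal G_j-\mathcal P)\big],\tag{19}$$

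where $\mathcal G_j=(\mathcal P^{-1}-\kappa_j)^{-1}$.

We omit the index $j$ and define

$$\delta=1-A+\tau/\tau_\phi,\quad\rho=1-B/2,\quad g=1-A+B/2,\quad q^2=4u(1+u),\quad\Delta=\delta(\rho+u)+2u(1+u).$$

For $\tau_\phi\gg\tau$ dephasing matters only in $\delta$. The operator $\mathcal G^{-1}$ is tridiagonal in angular harmonics, and its continued fraction is elementary. For the harmonics $0$, $\pm1$ and $\pm2$ the summed diagonal elements of $\mathcal G$ are

$$\frac{\rho+u}{\Delta},\qquad\frac\delta\Delta+\frac1{\rho+u},\qquad\frac1{1+u}\left[2-\frac{\delta u}{\Delta}-\frac u{\rho+u}\right].$$

The corresponding eigenvalues of $t$ are $A-B/2$, $(A-B)/2$ and $-B/4$, and all others vanish. Therefore $\operatorname{Tr}t\mathcal P=2(A-B)/(1+2u)$ and

$$\operatorname{Tr}t\mathcal G=\frac{\rho}{1+u}-\frac{g}{2(\rho+u)}+\frac{(1-g)\rho-g(u+\delta/2)}{\Delta}.$$

Integration with $q\,dq=2(1+2u)du$ gives

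$$\mathcal I=g(1-2\rho)\ln\rho-\sum_{i=1,2}\frac{(1-2u_i)\left[(1-g)\rho+g(u_i-\delta/2)\right]}{u_{3-i}-u_i}\ln u_i,\tag{20}$$

where $u_1+u_2=1+\delta/2$ and $u_1u_2=\delta\rho/2$. In the singlet channel $\rho_0=\alpha_{tr}/\alpha$ and $L_\phi^2=\ell^2\tau_\phi/(2\rho_0\tau)$, so that

$$\mathcal I_0=\rho_0^2\ln\frac{4L_\phi^2}{\ell^2}+(1-\rho_0)(1-2\rho_0)\ln\rho_0.\tag{21}$$

The $N=2$ term of Eq. (19) is the part of Eq. (20) quadratic in $A$ and $B$, namely $2(A^2-B^2)\ln2+3B^2/4$. By Eq. (16) and the identity $Y=\frac12\alpha^2\sum d_jB_j^2$, its contribution to $\sigma$ equals that of $2\langle\delta K\cos\theta\rangle$ in Eq. (18). We may therefore use the full $\mathcal I_j$ and add only the correction $\gamma_2$ to $\alpha_{tr}$.

*Conductivity and localization*— Collecting Eqs. (12), (18) and (19) and restoring $\hbar$, we arrive at

$$\boxed{\;\sigma=\frac{e^2}{\pi^2\hbar}\left[\frac{1+x_0}{\gamma-x_0/2}+1+\frac{\alpha^2}{2\alpha_{tr}^2}\sum_{j=0}^3d_j\mathcal I_j\right]\;}\tag{22}$$

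All constants are the solutions of Eq. (9) at the scale $k$, which is related to the energy by Eq. (11). The formula holds for $\alpha\ll1$, $\tau_\phi\gg\tau$ and $\alpha\ln(\tau_\phi/\tau)\ll1$. By the counting above, the omitted terms in the bracket are at most of order $\alpha^{1/2}$, up to logarithms. The leading term $1/\alpha_{tr}$ and the logarithms $\ln\delta_j$ reproduce the results of Refs. [1–3].

For potential disorder $A_j=B_j=1$ and $\mathcal I_j=\frac14\ln(4\tau_\phi/\tau)$, so that

$$\sigma=\frac{e^2}{\pi^2\hbar}\left[\frac2a+1+\ln\frac{4\tau_\phi}{\tau}\right].\tag{23}$$

Equation (11) gives $\pi k\ell=1/a+1/2$, which turns this into Eq. (1). That relation contains only observable quantities and does not depend on the regularization.

In this case the two-loop equation integrates to $1/a+\ln a=2\ln(k/k_0)$. In terms of the carrier density $n\simeq k^2/\pi$, the term $2/a$ becomes $2\ln(n/n_0)+2\ln\ln(n/n_0)$. In terms of the energy, the double logarithm cancels against the renormalization (11), and $2/a=4\ln(\varepsilon/\varepsilon_0)+O(a)$. The formula of Ref. [1] thus survives at this order as a function of energy, but acquires a double logarithm as a function of density.

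With intervalley scattering all triplets are gapped, and at large distances the system belongs to the orthogonal ensemble [1]. The two-loop coefficient of the orthogonal $\sigma$-model vanishes [12]. Within one-parameter scaling the localization length is therefore $\xi=C L_\phi\exp(\pi^2\hbar\sigma/e^2)$. The number $C$ is common to all systems of this ensemble, and we do not calculate it. The dephasing length drops out, and Eqs. (21) and (22) give

$$\ln\frac{2\xi}{C\ell}=\frac{1+x_0}{\gamma-x_0/2}+1+\frac{\mathcal I_1+\mathcal I_2+\mathcal I_3-(1-\rho_0)(1-2\rho_0)\ln\rho_0}{2\rho_0^2},\tag{24}$$

with the triplet integrals taken at $\tau_\phi=\infty$. When potential disorder dominates, this reduces to

$$\xi\simeq4C\ell\,(\delta_1\delta_2\delta_3)^{-1/2}\exp(1+1/\alpha_{tr}),\qquad\delta_l=1-A_l .$$

In conclusion, we have extended the theory of weakly disordered graphene to next-to-leading logarithmic order for generic time-reversal invariant disorder. Equations (9), (10) and (22) determine the conductivity up to terms that vanish with the disorder strength, and Eq. (24) determines the localization length up to a universal factor. The region $\varepsilon\lesssim\varepsilon_0$ is strongly coupled and remains beyond this expansion.
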